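\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,array,float,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\pgc}{\overline{\Gamma}}
\newcommand{\out}{\mathcal{N}^*}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tI}{\mathrm{I}}
\newcommand{\tII}{\mathrm{II}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sz}{Sz}

\title{Classifying prime graphs of $T$-solvable groups -- a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
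\maketitle

\begin{abstract}
Two prime divisors $p,q$ of the order of a finite group are joined in its prime graph when the group has an element of order $pq$. For 29 simple groups $T$ with four prime divisors, Keller, Pettigrew, Solotko and Zheng determined the prime graphs of the groups whose nonabelian composition factors are all isomorphic to $T$. We give a shorter proof of this entire classification, with no computer calculation. It rests on an explicit 3-coloring of the complement graph and on one elementary inequality for character degrees.
\end{abstract}

\section{Introduction}

Every finite group $G$ determines a graph $\Gamma(G)$, its prime graph or Gruenberg--Kegel graph, on the set $\pi(G)$ of primes dividing $|G|$. Distinct primes $p,q$ are joined when some element of $G$ has order $pq$. One would like to know which unlabeled graphs arise from a given class of groups, and the known answers are best expressed through the complement $\pgc(G)$. Their model is a theorem of Gruber, Keller, Lewis, Naughton and Strasser, which we reprove along the way.

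\begin{theorem}[\cite{GKLNS}]\label{solvable}
The graphs $\pgc(G)$ with $G$ solvable are, up to isomorphism, exactly the triangle-free $3$-colorable graphs.
\end{theorem}

\begin{definition}
For a nonabelian simple group $T$, a group is \emph{$T$-solvable} if all its nonabelian composition factors are isomorphic to $T$. We call $T$ a \emph{$K_n$ group} if $|\pi(T)|=n$.
\end{definition}

The prime graphs of $T$-solvable groups were determined for the $K_3$ groups in \cite{Huang,Edwards}. Keller, Pettigrew, Solotko and Zheng \cite{KPSZ} then treated all $K_4$ groups other than $\Sz(8)$, $\Sz(32)$ and the groups $\PSL(2,q)$. There are 29 of them \cite{BCM}. The later papers \cite{Suz,PSL} handle several of the excluded groups, building on the lemmas of \cite{KPSZ}. We know of no other proof for the 29 groups.

The classification in \cite{KPSZ} consists of nine theorems. A definition lets us state them together. Given a set $X$ of vertices of a graph, an \emph{outer neighbor} is a vertex outside $X$ that is adjacent to a vertex of $X$. We write $\out(x)$ for the set of outer neighbors adjacent to $x\in X$.

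\begin{definition}
A \emph{frame} of a graph $\Delta$ is an ordered set $X=(a,b,c,d)$ of four vertices such that $\{a,b,c\}$ is a triangle, every triangle lies in $X$, and $\Delta\setminus X$ has a 3-coloring that is constant on the outer neighbors. We distinguish the following (overlapping) types of frames.
\begin{itemize}
\item Types $\tI_0,\tI_1,\tI_2,\tI_3$: there are no outer neighbors. The subscript is the degree of $d$.
\item Types $\tII_\varnothing,\tII_b,\tII_c,\tII_{bc}$: only $c$ may have outer neighbors. The subscript lists the neighbors of $d$.
\item Type III: $\out(a)=\varnothing$, the vertex $d$ has no neighbor in $X$, $\out(b)\subseteq\out(d)$, and $\out(c)\cap\out(d)=\varnothing$.
\item Type IV: $\out(a)=\varnothing$ and $d$ is isolated.
\end{itemize}
\end{definition}

\begin{theorem}[Main result]\label{main}
Let $T$ be one of the groups below. A graph $\Delta$ is isomorphic to $\pgc(G)$ for some $T$-solvable group $G$ if and only if either $\Delta$ is triangle-free and $3$-colorable, or $\Delta$ has a frame of a type listed in the row of $T$.
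\begin{center}\upshape
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|>{\raggedright\arraybackslash}p{6.4cm}|l|l|}\hline
Row & $T$ & Types & In \cite{KPSZ}\\ \hline\hline
1 & $A_9$, $A_{10}$, $J_2$, $O_5(4)$, $O_5(5)$, $O_5(7)$, $O_5(9)$, $O_7(2)$, $O_8^+(2)$, $U_3(9)$, ${}^3D_4(2)$ & none & 3.2.2\\ \hline
2 & $A_8$, $\PSL(3,7)$, $\PSL(4,3)$, $U_3(5)$, $U_3(8)$, ${}^2F_4(2)'$ & $\tI_0,\tI_1$ & 3.3.3\\ \hline
3 & $G_2(3)$, $U_4(3)$ & $\tI_0,\tI_1,\tI_2$ & 3.6.2, 3.6.5\\ \hline
4 & $\PSL(3,4)$ & $\tI_0,\tI_1,\tI_2,\tI_3$ & 3.6.4\\ \hline
5 & $\PSL(3,5)$, $\PSL(3,8)$, $\PSL(3,17)$, $U_3(4)$, $U_3(7)$, $U_5(2)$ & $\tII_\varnothing,\tII_c$ & 3.4.1\\ \hline
6 & $M_{12}$ & $\tI_1,\tII_\varnothing$ & 3.5.4\\ \hline
7 & $M_{11}$ & $\tII_\varnothing,\tII_c,\tII_{bc}$ & 3.5.3\\ \hline
8 & $A_7$ & $\tII_b,\tII_c,\tII_{bc}$, III, IV & 3.1.6\\ \hline
\end{tabular}
\end{center}
\end{theorem}

Except in row 4, the statements in \cite{KPSZ} ask for a 3-coloring of all of $\Delta$. This is equivalent. In every type but $\tI_3$ we may assume that $d$ is not adjacent to $a$. Give $a$ the color of the outer neighbors, and give $b,c$ the other two colors. Then color $d$ like $b$ in type III, and like $a$ otherwise.

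The proof in \cite{KPSZ} excludes edges by several criteria, drawing on Flavell's theorem \cite{Flavell} and the nilpotency of Frobenius kernels. The criteria require a table, mostly computed in GAP, of fixed points in all irreducible representations of the perfect central extensions of $T$. The colorings come from orienting the edges and excluding directed paths. We replace all of this by three observations.
\begin{enumerate}
\item A 3-coloring can be read off from the Sylow subgroups and the abelianization (Lemma \ref{color}). It is automatically constant on the outer neighbors of $\pi(T)$.
\item Each outer neighbor gives an irreducible character $\chi$ of one fixed subgroup, a minimal subgroup covering $T$ (Lemma \ref{reduction}).
\item If an element of prime order $r$ has no eigenvalue 1 in $\chi$, then $\chi(1)^2<(r-1)n$, where $n$ is the order of a normalizer (Lemma \ref{bound}). One application of this inequality essentially reduces us to central extensions of $T$. A second shows that only their smallest degrees matter.
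\end{enumerate}
Beyond textbook theory, we use only standard data on the simple groups, described in Section \ref{data}.

Several ingredients are not new. From \cite{KPSZ} we keep the test on Sylow subgroups, the aim of reducing to central extensions, the use of $C_{11}\rtimes C_5$ for $M_{11}$ and of quaternion groups for $A_7$, and most of the realizing groups. Lemma \ref{build} is a version of the construction of \cite{GKLNS}, as developed in \cite{Edwards}, \cite[Lemma 2.3.6]{KPSZ} and \cite{PSL}. The absence of triangles for solvable groups is Lucido's three primes lemma \cite{Lucido}. Proposition \ref{structure}(2) is a case of the Hall--Higman--Shult theorem \cite{HH,Shult}, and summing $|\chi|^2$ over a trivial intersection set is a classical device. Much more general results on eigenvalues in quasisimple groups are due to Zalesskii \cite{Zal}; we do not use them.

We end with notation. Groups and graphs are finite, and ``quaternion'' includes generalized quaternion. Adjacency of primes always refers to the complement $\pgc$. If $L$ is a section of $G$, then primes of $\pi(L)$ that are adjacent in $\pgc(G)$ are adjacent in $\pgc(L)$. A prime $r\in\pi(L)$ is \emph{free} on a nonzero $L$-module if no element of order $r$ fixes a nonzero vector. If $r$ is free and is not the characteristic, then $L$ contains no $C_r\times C_r$, so its Sylow $r$-subgroups are cyclic or quaternion \cite[Chapter 6]{Isaacs}.

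\section{Prime graphs of arbitrary $T$-solvable groups}

In this section $T$ is any nonabelian simple group with $\pi(\Aut(T))=\pi(T)$.

\subsection{Fixed points and colorings}

\begin{lemma}\label{chief}
Let $V=A/B$ be a chief factor of $G$ of $p$-power order, and let $r$ be adjacent to $p$ in $\pgc(G)$. Then no element of order $r$ in $G/B$ fixes a nontrivial element of $V$. In particular, the Sylow $r$-subgroups of $G/B$ are cyclic or quaternion.
\end{lemma}

\begin{proof}
Otherwise $G/B$, and hence $G$, has an element of order $pr$.
\end{proof}

\begin{lemma}\label{weights}
Let $V$ be an $L$-module, and let $A\le L$ be abelian of order not divisible by the characteristic. If $x\in L$ has prime order, normalizes $A$ and fixes no nonzero vector, then $[A,x]$ acts trivially on $V$.
\end{lemma}

\begin{proof}
After extending scalars, $V$ is the direct sum of the common eigenspaces of $A$, and $x$ permutes them. If $x$ moved one of them, the sum of the $\langle x\rangle$-orbit of a nonzero vector in it would be a nonzero fixed vector. So $x$ preserves each eigenspace and therefore commutes with $A$ on $V$.
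\end{proof}

\begin{lemma}\label{color}
Let $L$ be solvable. Let $\cI$ be the set of primes whose Sylow subgroups in $L$ are neither cyclic nor quaternion. Let $\cO$ consist of the remaining primes that divide $|L/L'|$, and let $\cD$ be the rest of $\pi(L)$. Then $\cO,\cD,\cI$ is a $3$-coloring of $\pgc(L)$, and $\pgc(L)$ is triangle-free.
\end{lemma}

\begin{proof}
The set $\cO$ is independent because $L/L'$ is abelian. Let $p,q$ be adjacent, and let $V$ be the lowest factor in a chief series whose order is divisible by one of them, say $p$. Lemma \ref{chief} gives $q\notin\cI$, so $\cI$ is independent. It also shows that $q$ divides $|L/C_L(V)|$. If $p\notin\cI$, then $V$ is cyclic or of order 4. Thus either $L/C_L(V)$ is abelian, or it is $S_3$ and $p=2$. So $q$ or $p$ divides $|L/L'|$, and $\cD$ is independent.

Suppose $\{p,q,u\}$ is a triangle. Passing to a Hall subgroup, assume $\pi(L)=\{p,q,u\}$. Take a minimal normal subgroup $V$, say a $p$-group. In a Hall $\{q,u\}$-subgroup take a minimal normal subgroup $A$, say a $q$-group, and an element $x$ of order $u$. Both $q$ and $u$ are free on $V$. By Lemma \ref{weights}, $[A,x]$ acts trivially on $V$, so $[A,x]=1$. This produces an element of order $qu$, a contradiction.
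\end{proof}

\subsection{Edges between $\pi(T)$ and the other primes}\label{setup}

A \emph{Frattini extension} of $T$ is a group $E$ with $E/\Phi(E)\cong T$. The nilpotent group $\Phi(E)$ then contains every proper normal subgroup of $E$. Hence $E$ is perfect, and its nontrivial quotients are again Frattini extensions of $T$. Also $\pi(E)=\pi(T)$, by the Schur--Zassenhaus theorem.

\begin{definition}
An \emph{$r$-free pair} for $T$ is a Frattini extension $E$ of $T$ together with a faithful irreducible complex character $\chi$ of $E$ such that $r$ is free on the module affording $\chi$.
\end{definition}

Let $G$ be $T$-solvable but not solvable. Put $\Delta=\pgc(G)$ and $X=\pi(T)$, and let $N$ be the solvable radical of $G$. The socle of $G/N$ is a direct product of copies of $T$. Choose a subgroup $H$ minimal such that $HN/N$ is one of these copies. By minimality, every maximal subgroup of $H$ contains $H\cap N$. So $H\cap N=\Phi(H)$, and $H$ is a Frattini extension of $T$.

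\begin{lemma}\label{reduction}
Let $p$ be an outer neighbor of $X$ in $\Delta$. Then $p\nmid|G/N|$, and the Sylow $p$-subgroups of $G$ are neither cyclic nor quaternion. Let $V=A/B$ be a chief factor of $G$ of $p$-power order with $A\le N$, let $\chi$ be any irreducible constituent of the Brauer character of $H$ on $V$, and put $E=H/\ker\chi$. Then $(E,\chi)$ is an $r$-free pair for every $r\in X$ adjacent to $p$.
\end{lemma}

\begin{proof}
Suppose $y\in G/N$ has order $p$. If $y$ normalizes a simple factor of the socle, it centralizes that factor, as $p\nmid|\Aut(T)|$. Otherwise $y$ permutes $p$ factors cyclically and centralizes a diagonal subgroup of their product. In both cases $y$ centralizes a copy of $T$, so $p$ has no neighbor in $X$. Therefore $p\nmid|G/N|$.

Since $p\nmid|H|$, the Brauer character is an ordinary character of $HB/B$, with the same dimensions of fixed spaces as $V$. Let $r\in X$ be adjacent to $p$. By Lemma \ref{chief}, the elements of order $r$ of $HB/B$ have no eigenvalue 1 in $\chi$. So the kernel of $\chi$ on $HB/B$ is an $r'$-group. It follows that $E\ne1$ and that every element of order $r$ in $E$ lifts to one in $HB/B$. Thus $(E,\chi)$ is $r$-free. Finally $\chi(1)>1$, because $E$ is perfect. So $V$ is not cyclic, and $p$ is odd because $2\in X$.
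\end{proof}

We say that such a pair $(E,\chi)$ \emph{belongs to} $p$. Since $E$ is a section of $G$ with $\pi(E)=X$, we have:
\begin{equation}\label{center}
\text{a prime dividing $|Z(E)|$ has no neighbor in $X$.}
\end{equation}

\begin{corollary}\label{outside}
The graph $\Delta\setminus X$ is triangle-free and has a $3$-coloring that is constant on the outer neighbors. A triangle of $\Delta$ that does not lie in $X$ has exactly two vertices in $X$.
\end{corollary}

\begin{proof}
Each composition factor of $G$ is an $X$-group or a cyclic $X'$-group. So $G$ has a Hall $X'$-subgroup $L$ \cite[Theorem 3.20]{Isaacs}, and $L$ is solvable. The graph $\Delta\setminus X$ is a subgraph of $\pgc(L)$, to which Lemma \ref{color} applies. By Lemma \ref{reduction}, all outer neighbors lie in $\cI$. In particular no two of them are adjacent.
\end{proof}

\subsection{A bound on character degrees}

\begin{lemma}\label{bound}
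Let $\chi$ be an irreducible character of a group $L$, and let $Z\le Z(L)$. Let $R\not\le Z$ be a subgroup of prime order $r$ that fixes no nonzero vector in the module affording $\chi$. If $n$ is the order of the normalizer of $RZ/Z$ in $L/Z$, then
\[\chi(1)^2<(r-1)n.\]
\end{lemma}

\begin{proof}
The function $|\chi|^2$ is constant on cosets of $Z$, and its sum over $L/Z$ is $|L/Z|$. The $|L/Z|/n$ conjugates of $RZ/Z$ meet pairwise trivially, and the identity contributes a positive term. Hence $\sum_{1\ne y\in R}|\chi(y)|^2<n$. By hypothesis $\chi(1)=-\sum_{1\ne y\in R}\chi(y)$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{structure}
Let $(E,\chi)$ be an $r$-free pair for $T$ with $r$ odd. Put $F=\Phi(E)$, and let $R=\langle x\rangle\le E$ have order $r$.
\begin{enumerate}
\item[(1)] $F$ is an $r'$-group, so we may identify $R$ with its image in $T$.
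\item[(2)] The Sylow subgroups of $F$ of odd order are central in $E$. If $F\ne Z(E)$, then $|Z(E)|$ is even, $r-1$ is a power of $2$, and $T$ has a faithful module $W$ over $\F_2$ with $|[W,x]|=(r-1)^2$.
\item[(3)] If $F=Z(E)$, then $\chi(1)^2<(r-1)n$ and $e\mid\chi(1)$, where $n=|N_T(R)|$ and $e=|N_T(R):C_T(R)|$.
\item[(4)] $T$ has no Frobenius subgroup $C_s\rtimes C_r$ with $s$ an odd prime.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The Sylow $r$-subgroups of $E$ are cyclic. So $O_r(E)$ is cyclic, and hence central in the perfect group $E$. By transfer, a prime dividing $|Z(E)\cap E'|$ has nonabelian Sylow subgroups \cite[Theorem 5.3]{Isaacs}. Thus $O_r(E)=1$.

(2) By (1), the conjugates of $x$ generate $E$. So by Lemma \ref{weights}, every abelian normal subgroup of $E$ is central. Suppose the Sylow $s$-subgroup of $F$ is not central. Choose $M$ minimal among the noncentral normal $s$-subgroups of $E$. Then $M$ is nonabelian, $Z:=Z(M)=M\cap Z(E)$ is nontrivial, and $W=M/Z$ is a chief factor of $E$. The nilpotent normal subgroup $F$ centralizes $W$, so $W$ is an $\F_sT$-module. The element $x$ centralizes $Z$ but not $M$. By coprime action $[W,x]\ne1$, so $W$ is faithful.

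Commutation is a nondegenerate $x$-invariant form $W\times W\to Z$, and the decomposition $W=[W,x]\times C_W(x)$ is orthogonal. Hence the preimage $Q\le M$ of $[W,x]$ has center $Z$. Let $\psi$ be an irreducible constituent of $\chi_{QR}$, and $\theta$ one of $\psi_Q$. Each $g\in Q\setminus Z$ is conjugate in $Q$ to $gz$ for some $1\ne z\in Z$, and $z$ acts as a scalar other than 1. So $\theta$ vanishes off $Z$, which gives
\[\theta(1)^2=|Q:Z|=|[W,x]|.\]
As $x$ fixes no nontrivial element of $[W,x]$, this number is $1$ modulo $r$, and $RZ/Z$ is self-normalizing in $QR/Z$. Lemma \ref{bound}, applied to $\psi$, gives $1<\theta(1)\le\psi(1)<r$. Therefore $\theta(1)=r-1$. This even number is a power of $s$, so $s=2$, and (2) follows.

(3) The inequality is Lemma \ref{bound}. The preimage of $N_T(R)$ normalizes $R\times F$, and hence $R$. It permutes the nontrivial linear characters of $R$ in orbits of length $e$, and $\chi_R$ is a sum of such orbits.

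(4) Suppose there is such a subgroup. By (1) we may choose $x$ to map into its complement. The preimage of $C_s$ in $E$ is an $r'$-group, so it has an $x$-invariant Sylow $s$-subgroup $A$. By (2), $A$ is cyclic modulo a central subgroup, so it is abelian. Lemma \ref{weights} gives $[A,x]=1$. This is impossible, since $A$ maps onto $C_s$.
\end{proof}

\subsection{Realizing a graph}

\begin{lemma}\label{build}
Let $X$ be a set of vertices of a graph $\Delta$. Suppose that $\Delta\setminus X$ is triangle-free and has a $3$-coloring $\cO,\cD,\cI$ with all outer neighbors in $\cI$. Suppose that the subgraph induced on $X$ is identified with $\pgc(E)$ for some group $E$. Suppose also that for each outer neighbor $v$ there is a $\mathbb CE$-module $Y_v$ whose free primes are exactly the neighbors of $v$ in $X$. Then $\Delta\cong\pgc(G)$ for a group $G$ with a solvable normal subgroup whose quotient is $E$.
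\end{lemma}

\begin{proof}
We label the vertices outside $X$ by distinct primes not in $\pi(E)$, using Dirichlet's theorem. Label $\cO$ arbitrarily and put $P=\prod_{p\in\cO}C_p$. Label $\cD$ by primes congruent to $1$ modulo $|P|$ and put $Q=\prod_{q\in\cD}C_q$. Form $K=Q\rtimes P$, where $C_p$ acts nontrivially on $C_q$ exactly when $p$ and $q$ are adjacent. Then $\pgc(E\times K)=\Delta\setminus\cI$.

Let $v\in\cI$, and let $\sigma$ be its set of neighbors in $\cO\cup\cD$. Put $K_v=Q\prod_{p\in\sigma\cap\cO}C_p$, a normal Hall subgroup of $K$. No two members of $\sigma$ are adjacent, so $K_v'$ is a $\sigma'$-group. Hence $K_v$ has a linear character $\lambda$ of order $\prod_{u\in\sigma}u$. Let $U_v$ afford $\lambda^K$. An element of order $u\in\sigma$ lies in $K_v$ and in the kernel of no conjugate of $\lambda$, so $u$ is free on $U_v$. For $q\in\cD\setminus\sigma$, the group $C_q$ acts trivially. For $p\in\cO\setminus\sigma$, the group $C_p$ permutes the lines of the induced module in regular orbits, so it has fixed vectors. Thus the free primes of $U_v$ are exactly those in $\sigma$.

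Take $Y_v$ trivial if $v$ is not an outer neighbor. As $|E|$ and $|K|$ are coprime, the free primes of the $(E\times K)$-module $Y_v\otimes U_v$ are exactly the neighbors of $v$. Label $v$ by a prime congruent to $1$ modulo $|E\times K|$. Then the character of $Y_v\otimes U_v$ is the Brauer character of a module $V_v$ over $\F_v$, which has the same free primes. The group $G=\bigl(\prod_{v\in\cI}V_v\bigr)\rtimes(E\times K)$ has $\pgc(G)=\Delta$.
\end{proof}

Lemma \ref{color} and the case $E=1$ of Lemma \ref{build} prove Theorem \ref{solvable}.

\section{The classification}

From now on $T$ is one of the 29 groups. For each of them $6$ divides $|T|$ and $\Out(T)$ is a $\{2,3\}$-group, so Section 2 applies. Table \ref{graphs} describes $\pgc(T)$, and outside row 1 it names the primes $a,b,c,d$. It also lists the \emph{candidates}: the primes whose Sylow subgroups in $T$ are quotients of cyclic or quaternion groups. An $r$-free pair can exist only if $r$ is a candidate.

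\subsection{Free pairs for the 29 groups}

The prime 2 is a candidate only for $A_7$.

\begin{lemma}\label{quat}
If a Frattini extension $E$ of $A_7$ has cyclic or quaternion Sylow $2$-subgroups, then $O_2(E)$ is central of order $2$.
\end{lemma}

\begin{proof}
A Sylow 2-subgroup $P$ satisfies $P/O_2(E)\cong D_8$. So $P$ is quaternion and $O_2(E)\ne1$. A noncyclic normal subgroup of $P$ has index at most 2, so $O_2(E)$ is cyclic. It is therefore central in the perfect group $E$, and $|Z(P)|=2$.
\end{proof}

\begin{proposition}\label{pairs}
Let $(E,\chi)$ be an $r$-free pair for $T$.
\begin{enumerate}
\item[(1)] In row $1$, there is at most one possible $r$ for each $T$.
\item[(2)] In rows $2$--$4$, either $T=A_8$, $r=5$ and $|Z(E)|$ is even, or $T$ is $\PSL(3,4)$ or $U_4(3)$, $r=7$ and $|Z(E)|=6$.
\item[(3)] In rows $5$--$7$, we have $r=c$. If $T=M_{12}$, then $|Z(E)|=2$.
\item[(4)] If $T=A_7$, then either $r\in\{2,5\}$ and $|Z(E)|$ is even, or $r=7$. In the latter case $\chi(1)=6$, the pair is not $5$-free, and it is $2$-free only if $|Z(E)|=6$.
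\end{enumerate}
\end{proposition}

\begin{proof}
Lemma \ref{quat} covers $r=2$. In rows 5--7 the group $T$ contains a Frobenius group $C_c\rtimes C_b$, so $r\ne b$ by Proposition \ref{structure}(4). It remains to examine the combinations $(T,r)$ in Table \ref{degrees}.

Suppose first that $\Phi(E)=Z(E)$, so that $E$ is a perfect central extension of $T$. By Proposition \ref{structure}(3), $\chi(1)$ is a multiple of $e$ and is at most the bound in the table. The last column shows what survives. The entry for $\PSL(3,4)$ and $r=5$ does not occur: those characters of degree 6 take the value 1 on elements of order 5, which therefore have a fixed space of dimension 2. The other entries give the assertions.

Now suppose $\Phi(E)\ne Z(E)$. By Proposition \ref{structure}(2), $r=5$ and $|Z(E)|$ is even. This is all that we claim for $A_7$ and $A_8$. We must exclude $\PSL(3,4)$, $U_4(3)$ and $\PSL(4,3)$. In these groups the subgroups of order 5 are conjugate, and we have a faithful $\F_2T$-module $W$ with $\dim[W,x]=4$ for $x$ of order 5.

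Consider any subgroup $A_5\le T$. Both nontrivial irreducible $\F_2A_5$-modules have dimension 4, and an element of order 5 acts irreducibly on each. So $A_5$ has exactly one nontrivial composition factor on $W$, and
\begin{equation}\label{small}
\dim[W,y]\le4\quad\text{for every $y\in A_5$ of order 3.}
\end{equation}
We contradict this over the algebraic closure of $\F_2$.

In $\PSL(3,4)$, take $y\in\SL(2,4)\cong A_5$. It lies in a Sylow subgroup $C_3\times C_3$, whose normalizer $3^2{:}Q_8$ permutes its eight nontrivial linear characters transitively. All eight therefore occur in $W$, and six of them are nontrivial on $y$. So $\dim[W,y]\ge6$. This also excludes $U_4(3)$, which contains $\PSL(3,4)$.

For $\PSL(4,3)$, embed $A_5$ in $\SL(4,3)$ by its deleted permutation module. A 3-cycle $y$ has Jordan blocks of sizes 3 and 1. By the normal basis theorem, so does the Frobenius automorphism of $\F_{27}$, acting on $\F_{27}\oplus\F_3$. Hence $y$ lies in a Frobenius group $C_{13}\rtimes\langle y\rangle$. Since 2 is a primitive root modulo 13, all twelve nontrivial characters of $C_{13}$ occur in $W$. The element $y$ permutes them in four 3-cycles, so $\dim[W,y]\ge8$. Both cases contradict \eqref{small}.
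\end{proof}

\begin{corollary}\label{frame}
Let $G$ be $T$-solvable and $\Delta=\pgc(G)$. If $\Delta$ is triangle-free, then it is $3$-colorable. Otherwise every ordering of $X=\pi(T)$ that begins with a triangle is a frame, and such an ordering exists.
\end{corollary}

\begin{proof}
By Lemma \ref{color} we may assume that $G$ is not solvable. Color $\Delta\setminus X$ by Corollary \ref{outside}. A triangle-free graph on four vertices is bipartite. So if $\Delta$ is triangle-free, we can color $X$ with the two colors not used on the outer neighbors.

It remains to show that every triangle lies in $X$. Any other triangle consists of $r,s\in X$ and an outer neighbor $p$. A pair belonging to $p$ is both $r$-free and $s$-free. By Proposition \ref{pairs}, this forces $T=A_7$, $2\in\{r,s\}$ and $|Z(E)|$ even. Then $r$ and $s$ are not adjacent, by \eqref{center}.
\end{proof}

By Corollary \ref{frame} and Theorem \ref{solvable}, Theorem \ref{main} holds for triangle-free graphs. Two tasks remain for each row.
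\begin{itemize}
\item \emph{Necessity.} Suppose $\Delta=\pgc(G)$ has a triangle, and keep the notation of Subsection \ref{setup}. We must find the type of the frame on $X$. Recall that the graph induced on $X$ is a subgraph of $\pgc(T)$.
\item \emph{Sufficiency.} For each listed type we must supply a $T$-solvable group $E$ and modules as in Lemma \ref{build}.
\end{itemize}

\subsection{The groups of rows 1--4}

\emph{Necessity.} In row 1 the graph $\pgc(T)$ has no triangle, so neither does $\Delta$. In rows 2--4, suppose there is an outer neighbor. By Proposition \ref{pairs}(2) and \eqref{center} there are two cases. If $T=A_8$, then 2 has no neighbor in $X$, although it lies on the only triangle of $\pgc(A_8)$. Otherwise neither 2 nor 3 has a neighbor in $X$. In both cases $X$ contains no triangle, a contradiction. So the frame has type $\tI_i$, where $3+i$ is at most the number of edges of $\pgc(T)$. That number is 4, 5 and 6 in rows 2, 3 and 4 respectively.

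\emph{Sufficiency.} No modules are needed. Take $E=T\times C_d$ for $\tI_0$, and $E=T$ for the last type in each row. The four remaining cases use extensions $T.2$ from \cite{Atlas}. Only edges at the prime 2 can be lost in such an extension.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|}\hline
$E$ & $G_2(3).2$ & $U_4(3).2_2$ & $\PSL(3,4).2_2$ & $\PSL(3,4).2_1$\\ \hline
New element orders $2s$, $s$ an odd prime & 14 & 10 & 6, 14 & 6\\ \hline
Type & $\tI_1$ & $\tI_1$ & $\tI_1$ & $\tI_2$\\ \hline
\end{tabular}
\end{center}

\subsection{The groups of row 5, $M_{12}$ and $M_{11}$}

\emph{Necessity.} By Proposition \ref{pairs}(3), only $c$ can have outer neighbors. In row 5 the frame therefore has type $\tII_\varnothing$ or $\tII_c$. The same holds for $M_{12}$. There, however, if $d=2$ is adjacent to $c$, then \eqref{center} excludes all outer neighbors and the type is $\tI_1$.

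Let $T=M_{11}$. After interchanging $a$ and $d$ if necessary, $\{a,5,11\}$ is a triangle, where $\{a,d\}=\{2,3\}$. We must exclude type $\tII_b$. So we assume that $d$ is adjacent to 5 and show that it is adjacent to 11.

Since $X$ contains an edge, $T\times T$ is not a section of $G$. As $\Out(M_{11})=1$, we get $G/N\cong M_{11}$. The prime $a$ is adjacent to 5 and 11 but is not a candidate. So by Lemma \ref{chief}, $|N|$ is prime to 55. By the Schur--Zassenhaus theorem, the Frobenius subgroup $C_{11}\rtimes C_5$ of $M_{11}$ lifts to $G$.

Suppose that $G$ has a chief factor $V$ of $d$-power order within $N$. The prime 5 is free on $V$, so $C_{11}$ centralizes $V$ by Lemma \ref{weights}. Then $C_G(V)N=G$, and so an element of order 5 centralizes $V$, a contradiction. Hence $|N|$ is prime to $11d$. Since $M_{11}$ has no element of order $11d$, neither does $G$.

\emph{Sufficiency.} For $T$ in row 5, 7 or 8 there is a $\mathbb CT$-module $Y$ whose only free prime is $c$.
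\begin{itemize}
\item The groups $A_7$, $M_{11}$ and $\PSL(3,q)$, $q=5,8,17$, act transitively on $c$ points. Take the deleted permutation module. The fixed space of a permutation has dimension one less than its number of cycles.
\item The groups $U_3(4)$, $U_3(7)$ and $U_5(2)$ have an irreducible character of degree $c-1$ with value $-1$ on the elements of order $c$. So $c$ is free, and by Proposition \ref{pairs} no other prime is.
\end{itemize}
The second argument also gives such a module, of degree 10, for $2.M_{12}$.

Let $T$ be in row 5, 7 or 8. Each of the following groups $E$ maps onto $T$, and we take every $Y_v$ to be the inflation of $Y$.
\begin{itemize}
\item $E=T\times C_d$ realizes $\tII_\varnothing$.
\item $E=T$ realizes $\tII_c$ in row 5, and $\tII_{bc}$ for $M_{11}$ and $A_7$.
\item For $M_{11}$ and $A_7$, let $E=\F_2^{\,c-1}\rtimes T$, formed with the deleted permutation module over $\F_2$. There $c$ is free and $b=5$ is not, so $E$ realizes $\tII_c$.
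\end{itemize}
For $M_{12}$, the group $M_{12}$ realizes $\tI_1$, and $2.M_{12}$ with its module of degree 10 realizes $\tII_\varnothing$.

\subsection{The alternating group $A_7$}

\emph{Necessity.} The prime 3 has no outer neighbors. Suppose that 2 and 5 have none either. After interchanging $a$ and $d$ if necessary, the frame has one of the four types II, and $\tII_\varnothing$ is a special case of IV.

Otherwise 2 has no neighbor in $X$, by Proposition \ref{pairs}(4) and \eqref{center}. So $(a,b,c,d)=(3,5,7,2)$ is a frame. It has type IV if $\out(2)=\varnothing$. Assume now that $q\in\out(2)$. We verify the two remaining conditions of type III.

A pair belonging to a prime in $\out(7)\cap\out(2)$ would have $|Z(E)|=6$. Then 3 would have no neighbor in $X$, which is false. So $\out(7)\cap\out(2)=\varnothing$.

Fix a chief series of $G$ through $N$, and consider its lowest factor of order divisible by 2 or $q$. This factor lies within $N$. It is not a 2-group, by Lemma \ref{chief}, because the Sylow $q$-subgroups of $G$ are not cyclic. So it is a $q$-group, and the Sylow 2-subgroups of $G$ are cyclic or quaternion. By Lemma \ref{quat}, $O_2(H)=\langle z\rangle$ is central of order 2 in $H$. Every involution of $G$ is conjugate to $z$.

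Let $p\in\out(5)$. Every pair $(E,\chi)$ belonging to $p$ has a central involution, by Proposition \ref{pairs}(4). This involution lies in $\Phi(E)$, so it is the image of $z$, and $\chi(z)=-\chi(1)$. Hence $z$ inverts every factor of $p$-power order in our series. So $z$ centralizes no element of order $p$, and $p\in\out(2)$. Thus the frame has type III.

\emph{Sufficiency.} Types $\tII_c$ and $\tII_{bc}$ were realized in the last subsection. For $\tII_b$, use $A_7<A_8\cong\GL(4,2)$. On $\F_2^4$ the prime 5 is free and 7 is not. So we can take $E=\F_2^4\rtimes A_7$ with the inflation of $Y$.

For type III take $E=2.A_7$, whose only involution is central, and $(a,b,c,d)=(3,5,7,2)$. The set of neighbors in $X$ of an outer neighbor is $\{7\}$, $\{2,5\}$ or $\{2\}$. These are the sets of free primes of the following modules, respectively.
\begin{itemize}
\item The inflation of $Y$.
\item A faithful irreducible module $Y'$ of degree 4. Its character is $-1$ on elements of order 5, and 3 and 7 are not free by Proposition \ref{pairs}(4).
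\item The module induced from the nontrivial character of $Z(E)$. Elements of odd order permute its lines in regular orbits, so they have fixed vectors.
\end{itemize}
For type IV take $E=2.A_7\times C_2$. All triangles lie in $X$, so only the sets $\{7\}$ and $\{5\}$ occur. They are supplied by $Y$ and $Y'$, with $C_2$ acting trivially. This completes the proof of Theorem \ref{main}. \qed

\section{Outlook}

Section 2 places no restriction on $|\pi(T)|$, so it is available for larger simple groups with $\pi(\Aut(T))=\pi(T)$. It is most useful when the smallest projective degree of $T$ is large compared with the normalizers of its cyclic Sylow subgroups. It will say less about the groups $\PSL(2,q)$, whose smallest degrees are close to $q$ or $q/2$. We make no claim about those groups or about the Suzuki groups.

\section{A note about the data}\label{data}

The two tables record element orders, Sylow subgroups, normalizer orders and small character degrees. In the text we also used a few named subgroups, the element orders of four groups $T.2$, and values of six small characters on elements of one prime order. These facts are in the Atlas \cite{Atlas}; for the degrees see also \cite{HM}.

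Three of the groups have no character table in the Atlas, and none is needed. For $q=7,9$, the group $O_5(q)$ contains $\SL(2,q)\circ\SL(2,q)$. This shows that the three primes dividing $|\SL(2,q)|$ are pairwise nonadjacent and are not candidates. The group $\PSL(3,17)=\SL(3,17)$ has maximal element orders $307$, $288$ and $272$. It contains $C_{16}\times C_{16}$, $C_{17}\times C_{17}$ and the Singer normalizer $C_{307}\rtimes C_3$.

\appendix
\section{Tables}

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}[t]{|l|c|}\hline
$T$ (row 1) & Candidates\\ \hline\hline
$A_9$, $O_7(2)$ & 5, 7\\
$A_{10}$, $J_2$, $O_8^+(2)$ & 7\\
$O_5(4)$ & 17\\
$O_5(5)$, ${}^3D_4(2)$ & 13\\
$O_5(7)$ & 5\\
$O_5(9)$ & 41\\
$U_3(9)$ & 73\\ \hline
\end{tabular}\quad
\begin{tabular}[t]{|l|c|c|c|}\hline
$T$ & $(a,b,c,d)$ & Neighbors of $d$ & Candidates\\ \hline\hline
$A_8$ & $(2,5,7,3)$ & $c$ & $b,c$\\
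$\PSL(3,7)$ & $(3,7,19,2)$ & $c$ & $c$\\
$\PSL(4,3)$ & $(3,5,13,2)$ & $c$ & $b,c$\\
$U_3(5)$ & $(3,5,7,2)$ & $c$ & $c$\\
$U_3(8)$ & $(2,7,19,3)$ & $c$ & $b,c$\\
${}^2F_4(2)'$ & $(3,5,13,2)$ & $c$ & $c$\\ \hline
$G_2(3)$ & $(3,7,13,2)$ & $b,c$ & $b,c$\\
$U_4(3)$ & $(3,5,7,2)$ & $b,c$ & $b,c$\\ \hline
$\PSL(3,4)$ & $(3,5,7,2)$ & $a,b,c$ & $b,c$\\ \hline
$\PSL(3,5)$ & $(5,3,31,2)$ & $c$ & $b,c$\\
$\PSL(3,8)$ & $(2,3,73,7)$ & $c$ & $b,c$\\
$\PSL(3,17)$ & $(17,3,307,2)$ & $c$ & $b,c$\\
$U_3(4)$ & $(2,3,13,5)$ & $c$ & $b,c$\\
$U_3(7)$ & $(7,3,43,2)$ & $c$ & $b,c$\\
$U_5(2)$ & $(2,5,11,3)$ & $c$ & $b,c$\\ \hline
$M_{12}$ & $(3,5,11,2)$ & $c$ & $b,c$\\ \hline
$M_{11}$ & $(3,5,11,2)$ & $b,c$ & $b,c$\\ \hline
$A_7$ & $(3,5,7,2)$ & $b,c$ & $b,c,d$\\ \hline
\end{tabular}
\caption{The graphs $\pgc(T)$ and the candidates. On the left, three of the four primes are pairwise nonadjacent, so there is no triangle. On the right, $\{a,b,c\}$ is a triangle.}
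\label{graphs}
\end{table}

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|c|c|c|c|l|l|}\hline
$T$ & $r$ & $n$ & $e$ & Bound & Degrees up to the bound & Multiples of $e$\\ \hline\hline
$A_7$ & 5 & 20 & 4 & 8 & 4, 6 & 4 \ [2]\\
 & 7 & 21 & 3 & 11 & 4, 6, 10 & 6 \ [1, 3 or 6]\\
$A_8$ & 5 & 60 & 4 & 15 & 7, 8, 14 & 8 \ [2]\\
 & 7 & 21 & 3 & 11 & 7, 8 & --\\
$A_9$ & 7 & 42 & 6 & 15 & 8 & --\\
$O_7(2)$ & 7 & 42 & 6 & 15 & 7, 8, 15 & --\\
$M_{12}$ & 11 & 55 & 5 & 23 & 10, 11, 12, 16 & 10 \ [2]\\
$\PSL(3,4)$ & 5 & 10 & 2 & 6 & 6 & 6 \ [6]\\
 & 7 & 21 & 3 & 11 & 6, 8, 10 & 6 \ [6]\\
$U_4(3)$ & 5 & 20 & 4 & 8 & 6 & --\\
 & 7 & 21 & 3 & 11 & 6 & 6 \ [6]\\
$G_2(3)$ & 7 & 42 & 6 & 15 & 14 & --\\
 & 13 & 78 & 6 & 30 & 14, 27 & --\\
${}^2F_4(2)'$ & 13 & 78 & 6 & 30 & 26, 27 & --\\
$\PSL(3,7)$ & 19 & 57 & 3 & 32 & -- & --\\
$\PSL(4,3)$ & 5 & 80 & 4 & 17 & -- & --\\
 & 13 & 39 & 3 & 21 & -- & --\\
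$U_3(5)$ & 7 & 21 & 3 & 11 & -- & --\\
$U_3(8)$ & 7 & 42 & 2 & 15 & -- & --\\
 & 19 & 57 & 3 & 32 & -- & --\\ \hline
\end{tabular}
\caption{The numbers $n$ and $e$ of Proposition \ref{structure}(3). The bound is the largest integer whose square is less than $(r-1)n$. The degrees are those of the nontrivial irreducible characters of the Schur cover of $T$. Brackets give $|Z(E)|$ for the quotient $E$ on which the character is faithful.}
\label{degrees}
\end{table}

\end{document}
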